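\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Symplectic bundles with non-symplectic fibers]{Symplectic products and bundles over surfaces with non-symplectic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D35, 57R17, 57R22}
\keywords{Existence of symplectic structures, fiber bundles, blow-ups, achiral Lefschetz fibrations}

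\begin{abstract}
We show that every closed oriented $4$-manifold becomes, after connected sum with sufficiently many copies of $\CP^2$ and $\bCP^2$, the fiber of a bundle with symplectic total space over any prescribed closed oriented surface.
Infinitely many of these fibers are not even homotopy equivalent to almost complex manifolds.
For suitable numbers of summands the bundle can be taken to be a product.
We also find toric varieties that fiber smoothly over $S^2$ with fibers carrying no almost complex structure.
These results answer stable and twisted versions of a question attributed to Stipsicz.
They do not determine which unstabilized $4$-manifolds have a symplectic product with a surface.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Taubes \cite{Ta} it has been known that a closed $4$-manifold can have an almost complex structure and a class of positive square without being symplectic.
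The standard example is $\#_3\CP^2$.
No obstruction of this kind is known in higher dimensions; see \cite{El} for a survey and \cite{Gh} for a recent gauge-theoretic approach.
One can therefore ask how much of the $4$-dimensional obstruction survives after multiplying with a surface.
In particular, a question usually attributed to Stipsicz asks whether a closed manifold $X$ must be symplectic if $X\times T^2$ is.

Taken literally, this has a well-known negative answer.
Homeomorphic simply connected closed $4$-manifolds are h-cobordant by Wall \cite{Wa}, so their products with a surface are diffeomorphic; this mechanism also underlies Ruan's examples \cite{Ru}.
However, the argument needs a symplectic $4$-manifold of the right homotopy type to start with.
It leaves open which homotopy types can occur, and whether $X$ has to be almost complex.

We study these questions for products and for smooth fiber bundles.
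All manifolds are smooth unless we say otherwise, and $\Sigma$ always denotes a closed, connected, oriented surface.
For a connected, oriented manifold $X$ of dimension $2n$ we write
$$
X_{k,l}=X\,\#\,k\,\CP^n\,\#\,l\,\bCP^n .
$$
Recall that a closed almost complex manifold of dimension $4m$ satisfies Hirzebruch's congruence
\begin{equation}
\label{eq:congruence}
\chi\equiv(-1)^m\sign \pmod 4,
\end{equation}
see for example \cite{GK}.
Our main result makes no assumption on the fundamental group.

\begin{theorem}
\label{thm:main}
Let $X$ be a closed, connected, oriented $4$-manifold.
Then there is an integer $N$ such that the following holds for every surface $\Sigma$ and all $k,l\geq N$.
\begin{enumerate}
\item There is a closed symplectic $6$-manifold that is a smooth fiber bundle over $\Sigma$ with fiber $X_{k,l}$.
\item If $X_{k,l}$ satisfies \eqref{eq:congruence} and $l\geq 5k+N$, then the product $X_{k,l}\times\Sigma$ admits a symplectic form.
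\end{enumerate}
\end{theorem}

For $k,l\geq2$ the manifold $X_{k,l}$ is not symplectic.
Indeed, with either orientation it is a connected sum of two manifolds with $b^+>0$, so its Seiberg--Witten invariants vanish and \cite{Ta} applies.
Moreover, the parity of $k$ decides \eqref{eq:congruence} for the given orientation, and the parity of $l$ decides it for the opposite one.
For one of the four choices of parities, the fibers in part~(1) are hence not homotopy equivalent to any closed almost complex manifold.

Some stabilization is necessary.
If $X$ is a rational homology sphere, then every degree $2$ real class on an $X$-bundle over $\Sigma$ comes from the base and has square zero.

Thurston's construction \cite{Th} produces symplectic forms on bundles from symplectic forms on the fibers.
The next result, which is used for part~(1), shows that there is no converse.

\begin{theorem}
\label{thm:sections}
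Let $(X,\omega)$ be a closed, connected symplectic manifold of dimension $2n\geq4$, and suppose that there is a map $u:\Sigma\to X$ with $\int_\Sigma u^*\omega\neq0$.
Then for all $k,l\geq0$ the manifold $X_{k,l}$ is the fiber of a bundle over $\Sigma$ with symplectic total space.
\end{theorem}

\begin{corollary}
\label{cor:sums}
For all $k,m\geq1$ and every $\Sigma$, the manifold $\#_k\CP^{2m}$ is the fiber of a bundle over $\Sigma$ with symplectic total space.
For even $k$ this fiber violates \eqref{eq:congruence} with both orientations.
\end{corollary}

Over the sphere the phenomenon already occurs for algebraic varieties.

\begin{theorem}
\label{thm:toric}
For every $m\geq1$ there is a smooth projective toric variety of complex dimension $2m+1$ that is a smooth fiber bundle over $S^2$, and whose fiber is not homotopy equivalent to a closed almost complex manifold.
\end{theorem}

The idea behind Theorem~\ref{thm:sections} is that a section of $X\times\Sigma$ can have negative area.
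Such a section is isotopic to a symplectic surface with the reversed orientation, and blowing it up adds $\CP^n$ rather than $\bCP^n$ to each fiber.

To pass to arbitrary $4$-manifolds, we construct a symplectic $4$-manifold with the same fundamental group $\pi$ as $X$ and the same class in $H_4(B\pi;\Z)$.
Gompf \cite{Go} realized the group, and Fine and Panov \cite{FP} realized a positive multiple of the class.
We need both at once and without a multiple.
We achieve this by removing the left-handed twists from an achiral Lefschetz fibration in a way that $B\pi$ does not detect.

\begin{remark}
These results fall short of a full answer to the product question.
The factors in part~(2) of Theorem~\ref{thm:main} are stabilized, and the proof shows that they are homeomorphic to symplectic manifolds.
For fibers that are not almost complex we only obtain bundles, and these are not trivial in general; see Section~\ref{sec:questions}.
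\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:def} collects the known results that we use.
Sections of negative area are the subject of Section~\ref{sec:sections}, where Theorems~\ref{thm:sections} and~\ref{thm:toric} are proved.
Section~\ref{sec:realization} constructs the symplectic $4$-manifold mentioned above.
In Section~\ref{sec:wrapup} we deduce Theorem~\ref{thm:main} and discuss what remains.

\section{Definitions and setup}
\label{sec:def}

\subsection{Blow-ups along sections}
Let $\Gamma\subset M$ be a closed submanifold whose normal bundle $\nu$ carries a complex structure.
The {\bf blow-up} of $M$ along $\Gamma$ is obtained by replacing a tubular neighborhood of $\Gamma$ with the tautological line bundle $\tilde\nu$ over $\mathbb P(\nu)$.
Its diffeomorphism type does not depend on the tubular neighborhood.
If $M$ is closed and symplectic, $\Gamma$ is a symplectic submanifold, and the complex structure is compatible with the symplectic structure on $\nu$, then the blow-up admits a symplectic form \cite{McD}.

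\begin{lemma}
\label{lemma:fiberwise}
Let $M\to\Sigma$ be an oriented fiber bundle with closed, connected fiber $X^{2n}$.
Let $\Gamma$ be the image of a section, and let $J$ be a complex structure on its normal bundle $\nu$, which we identify with the vertical tangent bundle along $\Gamma$.
Then the blow-up along $\Gamma$ is a fiber bundle over $\Sigma$.
Its fiber is $X\#\bCP^n$ if $J$ induces the orientation of $X$, and $X\#\CP^n$ otherwise.
\end{lemma}

\begin{proof}
Use the fiberwise exponential map to define the tubular neighborhood.
Since $\tilde\nu\to\Gamma$ is a submersion, the projection to $\Sigma$ extends to a proper submersion on the blow-up.
Its fiber is the blow-up of $X$ at a point with respect to $J$.
This is a connected sum with $\bCP^n$ for the orientation defined by $J$, and the claim follows.
\end{proof}

\subsection{Symplectic surfaces}
We need the h-principle for symplectic embeddings, see \cite{Gr} and \cite[Theorem~12.1.1]{EM}.

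\begin{theorem}[Gromov]
\label{thm:gromov}
Let $(V,\omega_V)$ and $(M,\Omega)$ be symplectic manifolds with $V$ closed and $\dim V\leq\dim M-4$.
Let $f:V\to M$ be an embedding with $f^*[\Omega]=[\omega_V]$.
Suppose that $df$ is homotopic, through injective bundle maps, to a map pulling back $\Omega$ to $\omega_V$.
Then $f$ is isotopic to an embedding $f_1$ with $f_1^*\Omega=\omega_V$.
\end{theorem}

\begin{lemma}
\label{lemma:surface}
Let $(M,\Omega)$ be a closed symplectic manifold of dimension $2d\geq6$, and let $\Gamma\subset M$ be a closed oriented surface, each of whose components has positive area.
Then there is a diffeomorphism $\Psi$ of $M$, isotopic to the identity, such that $\Psi^*\Omega$ is a positive area form on $\Gamma$.
\end{lemma}

\begin{proof}
Choose a positive area form on $\Gamma$ in the class $[\Omega]|_\Gamma$.
The space of symplectic linear maps $\R^2\to\R^{2d}$ is homotopy equivalent to $S^{2d-1}$, so there is a symplectic bundle map $T\Gamma\to TM|_\Gamma$.
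The space of injective linear maps $\R^2\to\R^{2d}$ is $(2d-3)$-connected, so this bundle map is homotopic to the inclusion through injective maps.
Now apply Theorem~\ref{thm:gromov} and isotopy extension.
\end{proof}

\subsection{Lefschetz fibrations and symplectic sums}
In an {\bf achiral Lefschetz fibration} on an oriented $4$-manifold, the monodromy around a critical value is a right-handed Dehn twist $\tau_v$ or a left-handed twist $\tau_v^{-1}$ along a vanishing cycle $v$.
We speak of a {\bf Lefschetz fibration} if all twists are right-handed.
We always assume that distinct critical points have distinct images.

Building on work of Etnyre and Fuller \cite{EF}, Baykur \cite{Ba} proved the following.

\begin{theorem}[Baykur]
\label{thm:baykur}
Every closed, connected, oriented $4$-manifold can be written as $X_+\cup_\partial X_-$, where $X_+$ and $-X_-$ carry Lefschetz fibrations over the disk that induce the same open book on the common boundary.
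\end{theorem}

Let $P$ be the page of this open book, and let $B=\partial P$ be the binding.
Each of $X_\pm$ contains a collar $B\times[0,1]\times D^2$ of the boundaries of the fibers.
The two collars are glued along $B\times(\{0\}\times D^2\cup[0,1]\times S^1)$, so their union is $B\times D^3$.
We obtain a decomposition
\begin{equation}
\label{eq:decomposition}
X=X^\circ\cup_\partial(B\times D^3).
\end{equation}
Here $X^\circ$ carries an achiral Lefschetz fibration over $S^2$ with connected fiber $P$, which restricts to the projection on $\partial X^\circ=B\times S^2$.

We shall also use three standard facts.
\begin{itemize}
\item[(F1)] The mapping class group, relative to the boundary, of a compact, connected, oriented surface of genus at least $3$ is perfect \cite{Po,Ha}.
\item[(F2)] A closed $4$-manifold with a Lefschetz fibration and a section admits a symplectic form for which the section is symplectic \cite[Theorem~10.2.18]{GS}.
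\item[(F3)] Suppose that two closed symplectic $4$-manifolds contain connected symplectic surfaces of square zero and the same genus. After rescaling one of the forms, their sum along these surfaces is symplectic, and the forms are unchanged away from the gluing region \cite{Go}.
\end{itemize}

By a {\bf nucleus} we mean a copy $C$ of a regular neighborhood of a cusp fiber and a section in the elliptic K3 surface $E(2)$.
It is simply connected, it has Euler characteristic $3$ and signature $0$, and its boundary is an integral homology sphere.
It contains a regular fiber $T$.
Since the section meets $T$ once, the complement $C-T$ is simply connected as well.

\subsection{Stable classification of $4$-manifolds}
The next statement is a special case of \cite[Theorem~C]{Kr}; see also \cite{KPT}.

\begin{theorem}[Kreck]
\label{thm:kreck}
Let $X$ and $X'$ be closed, connected, oriented $4$-manifolds.
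Suppose that there are maps $c:X\to B\pi$ and $c':X'\to B\pi$ inducing isomorphisms on fundamental groups such that $c_*[X]=c'_*[X']$ in $H_4(B\pi;\Z)$.
Then there is an orientation-preserving diffeomorphism $X_{a,b}\cong X'_{a',b'}$ for some $a,b,a',b'\geq0$.
\end{theorem}

Finally, we record a relative form of the classical h-cobordism argument from the introduction.

\begin{lemma}
\label{lemma:hcob}
Let $C'$ and $C''$ be compact, simply connected, oriented $4$-manifolds with the same boundary $Y$, an integral homology sphere, and with isomorphic intersection forms.
Then the identity of $Y\times\Sigma$ extends to a diffeomorphism $C'\times\Sigma\to C''\times\Sigma$.
\end{lemma}

\begin{proof}
Both manifolds are smooth, so their Kirby--Siebenmann invariants vanish.
By the classification of Freedman and Boyer \cite{Fr,Bo}, the identity of $Y$ extends to a homeomorphism $C'\to C''$.
Its mapping cylinder is a simply connected topological $5$-manifold $W$ with smooth boundary $C'\cup(Y\times[0,1])\cup C''$.
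By \cite{KS}, the only obstruction to extending the smooth structure from a collar of the boundary lies in
$$
H^4(W,\partial W;\Z_2)\cong H_1(W;\Z_2)=0.
$$
Hence $W$ becomes a smooth h-cobordism relative to $Y$.
The inclusion $C'\subset W$ is a simple homotopy equivalence because $C'$ is simply connected, and the same then holds for its product with $\Sigma$.
The s-cobordism theorem, applied to $W\times\Sigma$, gives the diffeomorphism.
\end{proof}

\section{Sections of negative area}
\label{sec:sections}

\subsection{The symplectic construction}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
After composing $u$ with a reflection of $\Sigma$ if necessary, we have $\int_\Sigma u^*\omega<0$.
Choose a positive area form $\omega_\Sigma$ with
\begin{equation}
\label{eq:area}
\int_\Sigma\omega_\Sigma+\int_\Sigma u^*\omega<0,
\end{equation}
and equip $X\times\Sigma$ with $\Omega=\omega+\omega_\Sigma$.

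Take maps $u_1,\ldots,u_{k+l}:\Sigma\to X$, of which the first $k$ are homotopic to $u$ and the others are null-homotopic.
Since $\dim X>2$, transversality allows us to assume that their graphs $\Gamma_1,\ldots,\Gamma_{k+l}$ are pairwise disjoint.
Orient $\Gamma_i$ so that its projection to $\Sigma$ has degree $-1$ for $i\leq k$ and degree $+1$ for $i>k$.
Then every $\Gamma_i$ has positive area; for $i\leq k$ this is \eqref{eq:area}.

By Lemma~\ref{lemma:surface} there is a symplectic form $\Psi^*\Omega$ that induces the product orientation and is positive on each $\Gamma_i$.
The orientations of $\Gamma_i$ and of its symplectic normal bundle together give the product orientation.
The normal bundle is therefore oriented opposite to $X$ for $i\leq k$, and in the same way as $X$ for $i>k$.

The blow-up along all the $\Gamma_i$ is symplectic.
By Lemma~\ref{lemma:fiberwise} it is a bundle over $\Sigma$ with fiber $X_{k,l}$.
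\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Apply Theorem~\ref{thm:sections} to $\CP^{2m}$, with $u$ a map of degree one onto a line.
The manifold $\#_k\CP^{2m}$ has $\chi=k(2m-1)+2$ and $\sign=k$.
For even $k$, both $\chi+\sign$ and $\chi-\sign$ are congruent to $2$ modulo $4$.
\end{proof}

\subsection{Algebraic examples}
On a Hirzebruch surface, sections of both kinds occur as holomorphic curves.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $\mathbb F_2=\mathbb P(T\CP^1\oplus\mathcal O)$.
Fiberwise stereographic projection identifies $\mathbb F_2$ with the unit sphere bundle of $TS^2\oplus\R=S^2\times\R^3$, that is, with $S^2\times S^2$.
In coordinates $(x,y)$, the ruling is $(x,y)\mapsto x$, and the two torus-invariant sections are
$$
S_\pm=\{(x,\pm x)~|~x\in S^2\}.
$$
Now use the other projection, $(x,y)\mapsto y$.
Both $S_+$ and $S_-$ are sections of this projection too.
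With their complex orientations they have degree $+1$ and $-1$, respectively.

We obtain a smooth bundle $\mathbb F_2\times\CP^{2m-1}\to S^2$ with fiber $S^2\times\CP^{2m-1}$.
Choose a torus-fixed point $z\in\CP^{2m-1}$, and blow up the disjoint invariant curves $S_\pm\times\{z\}$.
The result is a smooth projective toric variety.
The complex normal bundles of the two curves induce opposite orientations on the fiber, so Lemma~\ref{lemma:fiberwise} shows that this variety is a bundle over $S^2$ with fiber
$$
(S^2\times\CP^{2m-1})\,\#\,\CP^{2m}\,\#\,\bCP^{2m}.
$$
This manifold has $\chi=8m-2$ and $\sign=0$, so \eqref{eq:congruence} fails for both orientations.
\end{proof}

\section{Removing left-handed twists}
\label{sec:realization}

Fix a closed, connected, oriented $4$-manifold $X$ with fundamental group $\pi$, and let $c:X\to B\pi$ be the classifying map.
Our goal in this section is the following statement.

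\begin{proposition}
\label{prop:realization}
There are a closed, connected symplectic $4$-manifold $X'$ and a map $c':X'\to B\pi$ such that
\begin{enumerate}
\item $c'$ induces an isomorphism on fundamental groups,
\item $c'_*[X']=c_*[X]$ in $H_4(B\pi;\Z)$,
\item $X'$ contains a nucleus whose torus $T$ is symplectic.
\end{enumerate}
\end{proposition}

\subsection{Closing up the fibers}
Take the decomposition \eqref{eq:decomposition}, and identify $P$ with a fixed regular fiber of $X^\circ$.
Since $B$ has codimension $3$, we have $\pi_1(X^\circ)=\pi$.
The fibration on $X^\circ$ has a section in its boundary.
Hence $\pi_1(P)\to\pi$ is onto, and its kernel is normally generated by the vanishing cycles.

Let $P'$ be the connected sum of $-P$ with a closed surface of genus $3$, and let $H\subset P'$ be the genus $3$ summand, a surface with one boundary component.
Collapsing $H$ to a point gives a map $r:P'\to P$ that is the identity on $B$.
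Define
$$
Z=X^\circ\cup_\partial(P'\times S^2).
$$
This is an achiral Lefschetz fibration over $S^2$ with closed, connected fiber $F=P\cup P'$.

After a homotopy, $c$ factors through $B$ on $B\times D^3$.
We can then define $c_Z:Z\to B\pi$ by $c$ on $X^\circ$ and by $(x,y)\mapsto c(r(x))$ on $P'\times S^2$.
Attaching $P'\times D^3$ to $X\times[0,1]$ along $B\times D^3\times\{1\}$ gives a bordism over $B\pi$ from $X$ to $Z$, so
\begin{equation}
\label{eq:classZ}
(c_Z)_*[Z]=c_*[X].
\end{equation}

\begin{lemma}
\label{lemma:kernel}
The homomorphism $\pi_1(F)\to\pi$ induced by $c_Z$ is onto.
Its kernel is normally generated by the vanishing cycles of $Z$ and finitely many further simple closed curves $w_1,\ldots,w_s$, each of which lies in the interior of $H$ or is disjoint from $H$.
\end{lemma}

\begin{proof}
The map $c_Z|_F$ is a composition of three maps, all surjective on fundamental groups.
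The first collapses $H$ and has image the double of $P$.
Its kernel is normally generated by six standard curves in $H$.
The second folds the double onto $P$, and is equivalent to the inclusion of the boundary into the handlebody $P\times[0,1]$.
Its kernel is normally generated by the doubles of a system of arcs cutting $P$ into a disk, and we choose these curves away from $H$.
The third is $c|_P$, whose kernel is normally generated by the vanishing cycles.
\end{proof}

We keep the curves from this proof, so $s\geq6$.
Fix a point $p\in\Int P'-H$ that lies on none of them.
It defines a section $\{p\}\times S^2$ of $Z$ with a product neighborhood.

\subsection{Trading twists for commutators}
The exchange of singular fibers for handles in the base is a known device; see \cite{EKKOS}.
We perform it inside subsurfaces on which the map to $B\pi$ is null-homotopic.

\begin{lemma}
\label{lemma:positive}
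There are a Lefschetz fibration $E\to R$ with fiber $F$ over a closed surface of genus at least $2$, a section $\sigma$ of square zero, and a map $c_E:E\to B\pi$ such that
\begin{enumerate}
\item $(c_E)_*[E]=c_*[X]$,
\item $c_E$ is trivial on $\pi_1(\sigma)$ and induces an isomorphism $\pi_1(E)/\langle\!\langle\pi_1(\sigma)\rangle\!\rangle\to\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint closed disks $D_i\subset S^2$ missing the base point: a small disk around each left-handed critical value, and a disk of regular values near the base point for each curve $w_j$.
In the first case let $v_i$ be the vanishing cycle and put $\epsilon_i=-1$.
In the second case put $v_i=w_j$ and $\epsilon_i=0$.
Let $Z_i\subset Z$ be the preimage of $D_i$, so that $\partial Z_i$ is the mapping torus of $\tau_{v_i}^{\epsilon_i}$.
In both cases $c_Z(v_i)$ is null-homotopic.

If $v_i\subset H$, put $S_i=H$.
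Otherwise let $S_i$ be the union of $H$, an annulus around $v_i$, and a band joining the two, all chosen to avoid $p$.
The surface $S_i\subset F$ is connected and has genus $3$.
Its fundamental group is generated by $\pi_1(H)$ and a conjugate of $v_i$, so it maps trivially to $\pi$.
Moreover, $Z_i$ contains a trivial subfibration $(F-\Int S_i)\times D_i$, whose trivialization we choose to agree with the given one near $p$.

By (F1) we can write
$$
\tau_{v_i}^{\epsilon_i}=\tau_{v_i}\,[a_1,b_1]\cdots[a_{g_i},b_{g_i}],\qquad g_i\geq1,
$$
in the mapping class group of $S_i$ relative to its boundary.
This factorization defines a Lefschetz fibration $E_i\to R_i$ with fiber $F$, where $R_i$ has genus $g_i$ and one boundary component.
It has a single critical point, which is right-handed with vanishing cycle $v_i$, and it contains a trivial subfibration $(F-\Int S_i)\times R_i$.
There is a fiber-preserving diffeomorphism $\partial E_i\cong\partial Z_i$ that is the identity on $(F-\Int S_i)\times S^1$.

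Let $E\to R$ be obtained from $Z$ by replacing every $Z_i$ with $E_i$.
All its critical points are right-handed, and $R$ has genus $\sum g_i\geq6$.
The point $p$ defines a section $\sigma$ with a product neighborhood.

Next we construct $c_E$.
Define maps
$$
q_i:Z_i\to F/S_i,\qquad q_i':E_i\to F/S_i
$$
by projecting the trivial subfibration to its fiber, and by sending the rest to the collapsed point.
These maps agree on the common boundary.
Since $S_i$ is connected, we have $\pi_1(F/S_i)=\pi_1(F)/\langle\!\langle\pi_1(S_i)\rangle\!\rangle$.
There is hence a map $h_i:F/S_i\to B\pi$ such that $h_i\circ q_i$ and $c_Z$ induce the same homomorphism on $\pi_1(F)$, and therefore on its quotient $\pi_1(Z_i)$.
As $B\pi$ is aspherical, we can homotope $c_Z$ so that it equals $h_i\circ q_i$ on each $Z_i$.
Define $c_E$ to be $h_i\circ q_i'$ on $E_i$ and $c_Z$ elsewhere.

The difference $(c_E)_*[E]-(c_Z)_*[Z]$ is the sum of the classes of the closed manifolds $E_i\cup_\partial(-Z_i)$.
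Each of these maps to $B\pi$ through the $2$-complex $F/S_i$, so the difference vanishes.
Together with \eqref{eq:classZ} this proves (1).

For (2), note that $c_E$ is constant on the part of $\sigma$ over each $R_i$.
The groups $\pi_1(R_i)$ normally generate $\pi_1(R)$, so $c_E$ is trivial on $\pi_1(\sigma)$.
We get homomorphisms
$$
\pi_1(F)\longrightarrow\pi_1(E)/\langle\!\langle\pi_1(\sigma)\rangle\!\rangle\longrightarrow\pi,
$$
whose composition is the surjection of Lemma~\ref{lemma:kernel}.
The first is onto, because a fiber and a section generate $\pi_1(E)$.
Every curve listed in Lemma~\ref{lemma:kernel} is a vanishing cycle of $E$, so the first homomorphism kills the kernel of the composition.
It follows that the second is an isomorphism.
\end{proof}

\subsection{Killing the fundamental group of the base}

\begin{lemma}
\label{lemma:block}
For every $g\geq2$ there is a closed symplectic $4$-manifold $Q$ containing
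\begin{itemize}
\item a connected symplectic surface $\sigma'$ of genus $g$ and square zero with simply connected complement,
\item a nucleus disjoint from $\sigma'$ whose torus is symplectic.
\end{itemize}
\end{lemma}

\begin{proof}
View $E(2)$ as the symplectic fiber sum of two rational elliptic surfaces.
Besides the nucleus of its elliptic fibration, it contains a disjoint nucleus whose torus is a Lagrangian rim torus \cite{GM,Go}.
This torus is homologically essential, so it becomes symplectic after an arbitrarily small perturbation of the form \cite{Go}.

In the first nucleus, smooth the union of the section and $g$ regular fibers.
This gives a symplectic surface of genus $g$ and square $2g-2$, which stays symplectic under the perturbation.
Blow up $2g-2$ points on it, and let $\sigma'$ be the proper transform.
The resulting manifold $Q$ is simply connected, so $\pi_1(Q-\sigma')$ is normally generated by a meridian.
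The meridian bounds a disk in an exceptional sphere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
Take $E$ and $\sigma$ from Lemma~\ref{lemma:positive}.
By (F2) there is a symplectic form on $E$ for which $\sigma$ is symplectic.
Take $Q$ from Lemma~\ref{lemma:block}, with $g$ the genus of $\sigma$, and use (F3) to form the symplectic sum
$$
X'=(E-\nu(\sigma))\cup_\partial(Q-\nu(\sigma')).
$$
It contains the required nucleus.

Since $c_E$ is trivial on $\pi_1(\sigma)$, we can make it constant near the closure of $\nu(\sigma)$.
Extend $c_E|_{E-\nu(\sigma)}$ by a constant to obtain $c'$.
Both $c_E$ and $c'$ factor through the same map on $E/\overline{\nu(\sigma)}$, and $[E]$ and $[X']$ have the same image in this quotient.
Hence $c'_*[X']=c_*[X]$.

Finally, $Q-\nu(\sigma')$ is simply connected.
By van Kampen's theorem, $\pi_1(X')$ is obtained from $\pi_1(E-\nu(\sigma))$ by killing the fundamental group of the boundary $\sigma\times S^1$.
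Thus $\pi_1(X')=\pi_1(E)/\langle\!\langle\pi_1(\sigma)\rangle\!\rangle$, and $c'$ maps this group isomorphically to $\pi$.
\end{proof}

\section{Proof of the main theorem and discussion}
\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X'$ be the manifold from Proposition~\ref{prop:realization}, with nucleus $C$ and symplectic torus $T\subset C$.
Blowing up a point outside $C$ preserves the three properties listed there, so we can assume that $X'$ contains a sphere of positive area.
Theorem~\ref{thm:kreck} gives $X_{a,b}\cong X'_{a',b'}$.
Put $N=a+b+5a'+1$.
For $k,l\geq N$ we have
$$
X_{k,l}\cong X'_{k',l'},\qquad k'=k-a+a'\geq1,\quad l'=l-b+b'\geq1.
$$
Every $\Sigma$ admits a map of degree one to the sphere, so Theorem~\ref{thm:sections} applies to $X'$.
This proves (1).

For (2), note that $\chi+\sign$ is divisible by $4$ for the symplectic manifold $X'$, and that it increases by $2k'$ when we pass to $X'_{k',l'}$.
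The congruence \eqref{eq:congruence} hence gives $k'=2j$ with $j\geq1$.
The assumption $l\geq5k+N$ gives
$$
l'\geq l-b\geq5k+5a'+1\geq10j+1.
$$

Let $E(j)$ be the simply connected elliptic surface with a section that has $\chi=12j$ and $\sign=-8j$.
Form the symplectic sum of $X'$ and $E(j)$ along $T$ and a regular fiber, and blow up $l'-10j\geq1$ points in the part coming from $E(j)$.
The result is a symplectic manifold
$$
X''=(X'-\Int C)\cup_\partial C'.
$$
The piece $C'$ is simply connected, because $C-T$ and the complement of a fiber in $E(j)$ are.
Furthermore,
$$
\chi(C')=3+12j+(l'-10j)=3+k'+l',\qquad
\sign(C')=-8j-(l'-10j)=k'-l'.
$$
These are also the Euler characteristic and the signature of $C''=C_{k',l'}$.

The intersection forms of $C'$ and $C''$ are unimodular, since the boundary is a homology sphere.
They are also odd and indefinite, so they are isomorphic.
Lemma~\ref{lemma:hcob} provides a diffeomorphism $C'\times\Sigma\cong C''\times\Sigma$ that is the identity on the boundary.
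Extending it by the identity, we find
$$
X''\times\Sigma\cong X'_{k',l'}\times\Sigma\cong X_{k,l}\times\Sigma.
$$
The left-hand side is symplectic, which proves (2).
\end{proof}

\subsection{Limitations and questions}
\label{sec:questions}
The twisting in Theorem~\ref{thm:sections} can be seen in cohomology.
Consider the simplest case, where $M$ is the blow-up of $\CP^2\times\Sigma$ along one reversed section $\Gamma$, so that the fiber is $\CP^2\#\CP^2$.
Let $x$ be the hyperplane class, $f$ the generator of $H^2(\Sigma)$, and $e$ the exceptional class.
Then $\langle f,\Gamma\rangle=-1$, and $\langle x,\Gamma\rangle=d$ is positive by \eqref{eq:area}.
If $\delta$ denotes the degree of the normal bundle of $\Gamma$, the intersection formulas for a blow-up give
$$
\langle(sx+te+\rho f)^3,[M]\rangle=3\rho(s^2+t^2)-t^2(3ds+\delta t).
$$
For a trivial bundle this polynomial would be divisible by the intersection form $s^2+t^2$ of the fiber.
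This fails because $d\neq0$.
The inequality that makes $\Gamma$ symplectic thus also prevents this bundle from being a product, and our methods leave the following undecided.

\begin{question}
Let $\Sigma$ have positive genus.
Is $(\#_3\CP^2)\times\Sigma$ symplectic?
Can $X\times\Sigma$ be symplectic for a closed $4$-manifold $X$ that violates \eqref{eq:congruence} with both orientations?
\end{question}

\end{document}
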